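\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\W}{\mathbf{W}}

\begin{document}

\title[Representable functors from algebras to monoids]{A representable
functor from algebras to monoids need not consist of matrices,\\
but it always consists of linear relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field. We describe all representable functors from associative
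unital $K$-algebras to monoids; equivalently, all comonoids for the free
product of algebras. Unlike an affine algebraic monoid, such a functor need
not embed in a product of matrix monoids. But it is always a monoid of
\emph{linear relations}, cut out by explicit conditions of linear algebra.
(See Theorem~\ref{T.main}.)

On stably finite algebras the description becomes a classification.
A complete invariant is a pro-finite-dimensional associative algebra, each of
whose simple modules is marked with one or both of the signs $+$ and $-$.
In particular, the monoid laws given by $n$ noncommutative polynomials
correspond, up to change of variables, to the $n$-dimensional associative
algebras $A$ given with a central idempotent of $A/\rad A$.
\end{abstract}
\maketitle

\section*{Overview.}

In \S\ref{S.rel} we recall the problem, see why matrices cannot solve it, and
state the solution.

In \S\ref{S.generic} we multiply generic elements, and find that the whole
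multiplication is encoded in two coassociative coproducts. This much works
over any commutative base ring. The two coproducts are used in \S\ref{S.reps}
to construct finite-dimensional representations, and in \S\ref{S.recover} the
functor is recovered from these, which proves the main theorem.

Earlier work, and the sources of several formulas that turn up along the way,
are discussed in \S\ref{S.lit}.

In \S\S\ref{S.signed}--\ref{S.finite} we obtain the classification on stably
finite algebras, and in \S\ref{S.poly} we apply it to polynomial monoid laws.
Two questions are raised in \S\ref{S.concl}. An appendix, \S\ref{S.sep},
supplies a fact about coproducts that is needed in \S\ref{S.finite}.

\section{Monoids of linear relations.}\label{S.rel}

Except in \S\ref{S.generic}, $K$ is a field. Tensor products are over $K$, and
algebras are associative, and unital unless the contrary is stated. A functor
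$M$ from algebras to monoids is \emph{representable} if its underlying
set-valued functor is $\Hom(H,-)$ for some algebra $H$. Below, ``representable
functor'' always means a functor of this sort.

What are all the representable functors? Bergman and Hausknecht~\cite{BH}
answered the corresponding question for functors to abelian groups, to
associative rings and to Lie rings. Functors to general groups and semigroups
are the subject of their Chapter~VII, but a description of all of them is not
obtained there, and I know of none obtained since.

Let us collect some examples. There is the multiplicative monoid $\Mat_n(R)$,
and there is its opposite. There are the pairs $(x,y)\in R^2$ with $xy=1$,
multiplied by the rule $(x,y)(x',y')=(xx',y'y)$. And there is $R^3$, with
\begin{equation}\label{d.triples}
(x,z,y)\,(x',z',y')\ =\ (xx',\ z+xz'y,\ y'y).
\end{equation}

Affine algebraic monoids over a field embed in matrix monoids, so one might
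expect~(\ref{d.triples}) to embed in a product of matrix monoids and their
opposites. To test this, note that a morphism of functors from
$(R,\cdot)^{\mathrm{op}}$ to $\Mat_n(R)$ is given by a polynomial
$\pi(r)=\sum\pi_kr^k$, with $\pi_k\in\Mat_n(K)$, such that
\begin{equation}\label{d.anti}
\pi(r'r)\ =\ \pi(r)\,\pi(r')
\end{equation}
for noncommuting indeterminates $r,r'$. No monomial $(r'r)^k$ with $k>0$ occurs
on the right, so $\pi$ is constant. Hence any morphism from~(\ref{d.triples})
to $\Mat_n(R)$ sends $(1,0,0)$ to $1$. Since $(1,0,0)(1,z,1)=(1,0,0)$, it also
sends every $(1,z,1)$ to $1$. Using $(0,0,1)$, one gets the same conclusion for
morphisms to $\Mat_n(R)^{\mathrm{op}}$. So there is no such embedding.

We need objects which compose partly in one order and partly in the other. For
$E$ a finite-dimensional vector space, let $E_R$ be the right $R$-module
$E\otimes R$, whose endomorphism ring is $\End(E)\otimes R$. A \emph{relation}
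on $E_R$ is a submodule $\Gamma\subseteq E_R^2$. Relations form a monoid under
\[
\Gamma\,\Gamma'\ =\ \{(\xi,\zeta)\mid(\xi,\eta)\in\Gamma\text{ and }
(\eta,\zeta)\in\Gamma'\text{ for some }\eta\},
\]
with the diagonal as identity.

\begin{definition}\label{D.rel}
A \emph{signed space} is a finite-dimensional vector space $E$ with a flag
$0=E_0\subseteq\dots\subseteq E_r=E$, each of whose factors $F=E_i/E_{i-1}$ is
given a sign $+$, $-$ or $0$. A relation $\Gamma$ on $E_R$ is \emph{admissible}
if for each $i$ the image of $\Gamma\cap(E_i)_R^2$ in $F_R^2$ has the form
\[
\{(x\eta,\eta)\mid\eta\in F_R\},\qquad\{(\xi,y\xi)\mid\xi\in F_R\},\qquad
\text{or}\qquad\{(\xi,\xi)\mid\xi\in F_R\},
\]
according as the sign is $+$, $-$ or $0$. Here $x,y\in\End(F)\otimes R$.

A \emph{diagram} $\D$ is a set of signed spaces, together with a set of
$K$-linear maps among them, which need not respect the flags. We write
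$\Rel_\D(R)$ for the set of families $(\Gamma_E)_{E\in\D}$ of admissible
relations such that $(f\oplus f)\,\Gamma_E\subseteq\Gamma_{E'}$ for every map
$f:E\to E'$ of $\D$.
\end{definition}

\begin{theorem}\label{T.main}
For every diagram $\D$, composition of relations makes $\Rel_\D$ a
representable functor, and every representable functor is isomorphic to one of
these.

The representing algebra is finitely presented if and only if $\D$ can be taken
to consist of one signed space and finitely many linear operators on it.
\end{theorem}

To prove the first assertion, let us introduce coordinates. Given an idempotent
$P\in\End(E)$, we shall always write $Q=P-1$. (Note the sign.) The substitution
\[
v=P\eta-Q\xi,\quad u=\xi-\eta,\qquad\text{with inverse}\qquad
\xi=v+Pu,\quad\eta=v+Qu,
\]
is an automorphism of $E_R^2$. For $g\in\End(E)\otimes R$, the equation $u=gv$
defines a relation
\begin{equation}\label{d.Gamma}
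\Gamma_P(g)\ =\ \{((1+Pg)v,\ (1+Qg)v)\mid v\in E_R\},
\end{equation}
from which $g$ can be recovered.

If $E$ is a signed space, call $P$ \emph{adapted} if it preserves the flag, and
acts as $1$ on the factors of sign $+$ and as $0$ on those of sign $-$. Such a
$P$ exists, since the flag can be split. In the corresponding coordinates,
admissibility says that on each factor, $\Gamma$ induces the graph of a map
$v\mapsto u$, this map being zero if the sign is $0$. Induction on $i$ and the
five lemma then show that $v$ maps $\Gamma\cap(E_i)_R^2$ bijectively to
$(E_i)_R$. So the admissible relations are exactly the $\Gamma_P(g)$ such that
$g$ preserves the flag and acts as zero on the factors of sign $0$.

Take two such operators $g$ and $h$. Since $PhQ$ acts as zero on every factor,
the sum
\begin{equation}\label{d.star}
g\star h\ =\ g+h+gPh+hQg+gPhQg+hQgPh+\cdots
\end{equation}
is finite, and it is again an operator of the same sort. I claim that
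\begin{equation}\label{d.compose}
\Gamma_P(g)\,\Gamma_P(h)\ =\ \Gamma_P(g\star h).
\end{equation}
Indeed, let $(\xi,\eta)\in\Gamma_P(g)$ and $(\eta,\zeta)\in\Gamma_P(h)$ have
parameters $v$ and $v'$, and put $v''=P\zeta-Q\xi$. Then
\[
v=v''+Phv',\qquad v'=v''+Qgv,
\]
and repeated substitution gives $\xi-\zeta=gv+hv'=(g\star h)v''$. Conversely,
for any $v''$ the two displayed equations have a solution, because $1-PhQg$ is
invertible. They imply $(1+Qg)v=(1+Ph)v'$, so the solution comes from a triple
$\xi,\eta,\zeta$ as above. This proves~(\ref{d.compose}).

Finally, substitution in~(\ref{d.Gamma}) shows that a linear map $f:E\to E'$
carries $\Gamma_P(g)$ into $\Gamma_{P'}(g')$ if and only if
\begin{equation}\label{d.morph}
fg-g'f\ =\ g'\,(fP-P'f)\,g.
\end{equation}
Thus $\Rel_\D$ is defined by equations of degree at most $2$ in the entries of
a family of matrices, and so is representable. It is closed under composition,
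by~(\ref{d.compose}) and because the inclusions in Definition~\ref{D.rel} are
preserved by composition. This proves the first assertion of the theorem, and
the ``if'' part of the last.

For example, if $E=K^2$, with signs $+,-$ and $P=\diag(1,0)$, then on writing
$g=\left(\begin{smallmatrix}x-1&z\\0&1-y\end{smallmatrix}\right)$ we
turn~(\ref{d.star}) into~(\ref{d.triples}). The identity map from $K$ with sign
$-$ to $K$ with sign $+$ gives the monoid of pairs with $xy=1$.

\section{Multiplying generic elements.}\label{S.generic}

In this section $K$ may be any commutative ring. We shall evaluate the monoid
identities on generic elements and compare components in a coproduct, a method
used for other identities in \cite{BH} and \cite[\S2]{inner}.

Let $M$ be represented by $H$. The identity element of $M(K)$ is a homomorphism
$H\to K$; let $I$ be its kernel, so that $H=K\oplus I$. By a \emph{word} let us
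mean a nonempty finite string of positive integers in which adjacent letters
are distinct. The coproduct of $n$ copies of $H$ is
\begin{equation}\label{d.coprod}
K\ \oplus\ \bigoplus\nolimits_w\ I^{\otimes|w|},
\end{equation}
where $w$ runs over the words in $1,\dots,n$, and tells us from which copy of
$I$ each tensor factor comes. The $n$ coprojections are elements of the value
of $M$ at this algebra. Their product is a homomorphism from $H$
to~(\ref{d.coprod}), and its restriction to $I$ has components
$\Delta_w:I\to I^{\otimes|w|}$. For any $m_1,\dots,m_n\in M(R)$ and $a\in I$,
one computes $(m_1\cdots m_n)(a)$ from $\sum_w\Delta_w(a)$ by applying
$m_{w_i}$ to the $i$th tensor factor and multiplying out.

Specializing some generic elements to the identity, we see that $\Delta_w$ does
not depend on $n$, that it is unchanged by order-preserving relabeling of the
letters, and that it is the identity map if $|w|=1$.

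To express associativity, divide $1,\dots,n$ into consecutive blocks. Cut $w$
into maximal segments $w^{(1)},\dots,w^{(k)}$ each lying in one block, and let
$u$ be the word of length $k$ listing these blocks. Multiplying first within
the blocks, we get
\begin{equation}\label{d.assoc}
\Delta_w\ =\ (\Delta_{w^{(1)}}\otimes\dots\otimes\Delta_{w^{(k)}})\,\Delta_u.
\end{equation}

Now put
\[
\alpha=\Delta_{12},\qquad\beta=\Delta_{21}.
\]
For a string $s=s_1\dots s_k$ of $\alpha$'s and $\beta$'s, let
$D_s:I\to I^{\otimes(k+1)}$ be the map which applies $s_1,\dots,s_k$ in turn,
each to the last tensor factor. For a word $w$ of length $k+1$, let $s(w)$ have
$\alpha$ in position $i$ if $w_i<w_{i+1}$, and $\beta$ otherwise.

\begin{lemma}\label{L.updown}
For every word $w$ we have $\Delta_w=D_{s(w)}$. Moreover,
\begin{equation}\label{d.match}
(1\otimes t)\,s\ =\ (s\otimes1)\,t\qquad(s,t\in\{\alpha,\beta\}).
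\end{equation}
\end{lemma}

\begin{proof}
If all the segments in~(\ref{d.assoc}) have length one, then
$\Delta_w=\Delta_u$. So we may separate repeated letters, and assume $w$ is a
permutation. We may then interchange any two consecutive values that do not
occupy adjacent positions, since both words give the same $u$ when those values
are put in one block. Neither change affects $s(w)$.

If $w_1<w_2$, such interchanges let us make $w_1$ the least letter, and
(\ref{d.assoc}) gives $\Delta_w=(1\otimes\Delta_{w_2w_3\dots})\,\alpha$. If
$w_1>w_2$, we make $w_1$ the greatest letter, and get the same formula with
$\beta$. The first assertion follows by induction. Treating the last letter of
a word of length three in the same way, and comparing results, we
get~(\ref{d.match}).
\end{proof}

We have not yet used the fact that the product $\Delta$ of two generic elements
is a ring homomorphism. The components $12$ and $21$ of
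$\Delta(ab)=\Delta(a)\Delta(b)$ say that
\begin{equation}\label{d.leib}
t(ab)\ =\ a\otimes b+a\,t(b)+t(a)\,b\qquad(a,b\in I,\ t\in\{\alpha,\beta\}),
\end{equation}
where $a$ multiplies the first tensor factor and $b$ the last. And since the
sum~(\ref{d.coprod}) is direct,
\begin{equation}\label{d.nil}
\text{each $a\in I$ is killed by $D_s$ for all sufficiently long alternating
strings $s$.}
\end{equation}

Conversely, suppose a nonunital algebra $I$ has linear maps $\alpha,\beta$
satisfying (\ref{d.match})--(\ref{d.nil}). Define $\Delta$ on $I$ as the sum of
the $D_{s(w)}$ over the words $w$ in $1,2$; this makes sense by~(\ref{d.nil}).
Induction using~(\ref{d.leib}) gives
\[
D_s(ab)\ =\sum_{s=s's''}D_{s'}(a)\,D_{s''}(b)\ +
\sum_{s=s'ts''}D_{s'}(a)\otimes D_{s''}(b),
\]
where $t$ is a single letter, and in the first sum the two adjacent tensor
factors are multiplied. This says that $\Delta$ is multiplicative.
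By~(\ref{d.match}), applying $t$ to any tensor factor of $D_s(a)$ inserts $t$
at the corresponding place in $s$. So both ways of multiplying three generic
elements have $w$-component $D_{s(w)}$. The identity laws are clear, and we
have proved

\begin{theorem}\label{T.two}
Over any commutative ring $K$, the category of representable functors is dual
to the category of nonunital algebras $I$ given with linear maps
$\alpha,\beta:I\to I\otimes I$ satisfying \textup{(\ref{d.match})},
\textup{(\ref{d.leib})} and \textup{(\ref{d.nil})}.\qed
\end{theorem}

\section{Representations.}\label{S.reps}

Let $K$ again be a field, and keep the notation $M,H,I,\alpha,\beta$. For
matrices $g,h$ over $I$, let $g\odot h$ be the matrix over $I\otimes I$ with
entries $\sum_kg_{ik}\otimes h_{kj}$. Linear maps on $I$ will be applied to
matrices entry by entry. The third and fourth terms of~(\ref{d.star}) tell us
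what to look for.

\begin{definition}\label{D.rep}
A \emph{representation} of $M$ is a triple $(E,P,g)$, often denoted simply $E$,
where $E$ is a finite-dimensional vector space, $P\in\End(E)$ is idempotent,
and $g\in\End(E)\otimes I$ satisfies
\begin{equation}\label{d.rep}
\alpha(g)=g\odot Pg,\qquad\beta(g)=g\odot Qg.
\end{equation}
It is \emph{trivial} if $g=0$. A \emph{morphism} of representations is a
$K$-linear map satisfying~\textup{(\ref{d.morph})}. The elements
$\lambda gv\in I$ $(\lambda\in E^*,\ v\in E)$ are the \emph{coefficients} of
$E$. Such an expression is \emph{well placed} if $\lambda P=0$ and $Pv=v$.
\end{definition}

\begin{lemma}\label{L.enough}
Every $a\in I$ is a well placed coefficient of some representation.
\end{lemma}

\begin{proof}
Let $Y\subseteq I$ be the finite-dimensional space spanned by $a$ and the
elements $(\varphi\otimes1)s(a)$, for $\varphi\in I^*$ and
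$s\in\{\alpha,\beta\}$. For $t\in\{\alpha,\beta\}$ we have
$t(a)\in I\otimes Y$, and by~(\ref{d.match}),
\[
t((\varphi\otimes1)s(a))\ =\ (\varphi\otimes1\otimes1)(s\otimes1)\,t(a)\ \in\
I\otimes Y.
\]
So if $u$ is a column whose entries form a basis of $Y$, there are square
matrices $c_t$ over $I$ with $t(u)=c_t\odot u$. Applying~(\ref{d.match}) to
$u$, and using the independence of its entries, we get $s(c_t)=c_s\odot c_t$.

Write $a=\lambda_0u$, with $\lambda_0$ a row over $K$, and let $n=\dim Y$. With
respect to $E=K^n\oplus K^n\oplus K\oplus K$, form the block matrices
\[
P=\diag(1,0,1,0),\qquad h=(c_\alpha,\ -c_\beta,\ u,\ 0),\qquad
i=\left(\begin{smallmatrix}1\\1\\0\\\lambda_0\end{smallmatrix}\right).
\]
Then $s(h)=c_s\odot h$, while $hPi=c_\alpha$ and $hQi=c_\beta$. Hence $g=ih$
satisfies~(\ref{d.rep}). Its $(4,3)$ block is $a$, and is well placed.
\end{proof}

Definition~\ref{D.rep} does not mention flags. These come from~(\ref{d.nil}).

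\begin{lemma}\label{L.flag}
Every representation $(E,P,g)$ has a flag, preserved by $P$ and $g$, on each
factor of which $P$ acts as $0$ or as $1$.
\end{lemma}

\begin{proof}
Let $Z=\{\varphi(g)\mid\varphi\in I^*\}\subseteq\End(E)$. By~(\ref{d.rep}),
$Z$ contains $ZPZ$ and $ZQZ$. So the span $B$ of $P$, $Q$, $PZP$, $PZQ$, $QZP$
and $QZQ$ is a unital algebra containing $Z$.

By~(\ref{d.rep}) again,
$D_{\beta\alpha\beta\dots}(g)=g\odot Qg\odot Pg\odot Qg\odot\cdots$. Hence
by~(\ref{d.nil}), the subspace $PBQBP=PZQZP$ is nilpotent. Take a composition
series of $E$ as a $B$-module. On each factor, $B$ acts through a simple ring.
If $Q$ is nonzero in that ring, it generates the unit ideal, so $P$ lies in the
image of $PBQBP$, and is therefore zero.
\end{proof}

Let us make every representation a signed space, with $P$ adapted, as follows.
A trivial representation gets the flag $0\subseteq E$, with sign $0$. Any other
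gets a flag as in Lemma~\ref{L.flag}, with sign $+$ where $P$ acts as $1$, and
$-$ where it acts as $0$. Let $\D(M)$ be the diagram of all representations and
all their morphisms. (To have a set, use only the spaces $K^n$.)

Lemma~\ref{L.updown} and~(\ref{d.rep}) show that
$(mm')(g)=m(g)\star m'(g)$ for $m,m'\in M(R)$. So by~(\ref{d.compose}), we have
a morphism of monoid-valued functors
\begin{equation}\label{d.compare}
M\ \to\ \Rel_{\D(M)},\qquad m\ \mapsto\ (\Gamma_P(m(g)))_{(E,P,g)}.
\end{equation}

\section{Recovering a functor from its representations.}\label{S.recover}

The next result shows that~(\ref{d.compare}) is an isomorphism.

\begin{proposition}\label{P.recover}
Let $R$ be an algebra. Suppose that for each representation $E$ we are given
$\gamma_E\in\End(E)\otimes R$, that $\gamma_E=0$ when $E$ is trivial, and that
\textup{(\ref{d.morph})} holds, with $\gamma_E,\gamma_{E'}$ in place of $g,g'$,
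for every morphism $f:E\to E'$. Then there is a unique $m\in M(R)$ such that
$m(g)=\gamma_E$ for every representation $(E,P,g)$.
\end{proposition}

\begin{proof}
We shall give three ways of building a new representation from old ones. In
each case, finitely many morphisms force the new $\gamma$ to be given by the
same formula as the new $g$.

\emph{Sums.} The inclusions of $E$ and $E'$ in
$(E\oplus E',P\oplus P',g\oplus g')$ are morphisms commuting with the
idempotents. They force $\gamma_{E\oplus E'}=\gamma_E\oplus\gamma_{E'}$.
A linear combination of coefficients of $E$ and $E'$ is a coefficient of the
sum, and is well placed if they are.

\emph{Products.} Let $a=\lambda gv$ and $b=\lambda'g'v'$ be well placed
coefficients of $E$ and $E'$. Put $r=v\lambda':E'\to E$, so that $Pr=r$ and
$rP'=0$. On the space $E''=E\oplus E'$, let
\[
P''=\begin{pmatrix}P&r\\0&P'\end{pmatrix},\qquad
g''=\begin{pmatrix}g&grg'\\0&g'\end{pmatrix},\qquad
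N=\begin{pmatrix}0&r\\0&0\end{pmatrix}.
\]
Then $P''$ is idempotent. By~(\ref{d.leib}),
\[
\alpha(grg')\ =\ g\odot rg'+grg'\odot P'g'+g\odot Pgrg',
\]
and likewise for $\beta$, with $Q,Q'$ in place of $P,P'$. So $(E'',P'',g'')$ is
a representation. For the identity map from the sum of $E$ and $E'$ to $E''$,
equation~(\ref{d.morph}) reads
\[
g\oplus g'\ =\ g''\,(1-N(g\oplus g')).
\]
This holds, so the same equation holds for the $\gamma$'s. As its last factor
is invertible, we get
\begin{equation}\label{d.product}
\gamma_{E''}\ =\
\begin{pmatrix}\gamma_E&\gamma_E\,r\,\gamma_{E'}\\0&\gamma_{E'}\end{pmatrix}.
\end{equation}
The coefficient of $E''$ given by $(\lambda,0)$ and $(0,v')$ is $ab$. It is
well placed, since $\lambda v=\lambda'v'=0$.

\emph{Vanishing coefficients.} Suppose $\lambda gv=0$ in a representation $E$.
Let $Z$ be as in the proof of Lemma~\ref{L.flag}, and put $Y=Zv$, so that
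$\lambda Y=0$. Let $F=Y\oplus Y\oplus K$, with $P_F=\diag(1,0,0)$, and define
$i:Y\to F$ and $f:F\to E$ by
\[
i(y)=(y,y,0),\qquad f(y,y',c)=Py-Qy'+cv.
\]
The maps $fi$, $fP_Fi$ and $fQ_Fi$ are the restrictions to $Y$ of $1$, $P$ and
$Q$. Since $Z$ contains $ZPZ$ and $ZQZ$, we have $gf\in\Hom(F,Y)\otimes I$. So
we may define $g_F=igf$, and the identities just noted show that
$(F,P_F,g_F)$ is a representation. They also give $fg_F=gf$ and
$(fP_F-Pf)i=0$, so $f$ is a morphism. The projection of $F$ to the trivial
representation $(F/iY,0,0)$ is a morphism as well.

That projection forces $\gamma_F=i\gamma'$ for some
$\gamma'\in\Hom(F,Y)\otimes R$. Equation~(\ref{d.morph}) for $f$ then becomes
$\gamma'=\gamma_Ef$. Thus $\gamma_F=i\gamma_Ef$, and
$\gamma_Ev\in Y\otimes R$, whence $\lambda\gamma_Ev=0$.

Now define $m(\lambda gv)=\lambda\gamma_Ev$. By Lemma~\ref{L.enough} and the
first and third constructions, this is a well defined linear map on all of $I$,
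and it is the only candidate. It is multiplicative by Lemma~\ref{L.enough}
and~(\ref{d.product}). Setting $m(1)=1$ gives the required element of $M(R)$.
\end{proof}

Only the ``only if'' statement of Theorem~\ref{T.main} remains. Let $H$ have
generators $a_1,\dots,a_k\in I$ and finitely many defining relations
$\rho(a_1,\dots,a_k)=0$. These have no constant terms. Write each $a_i$ as a
well placed coefficient $\lambda_ig_iv_i$ of a representation $E_i$. Using sums
and products finitely many times, we can realize any polynomial in the $a_i$
without constant term as a coefficient. Apply the third construction to each
defining relation, and also, for each entry $c$ of each $g_i$, to an equation
$c-\rho_c(a_1,\dots,a_k)=0$ expressing $c$ in terms of the generators.

Let $\D$ be the finite part of $\D(M)$ that has been used, and let $(\gamma_E)$
be the coordinates of an element of $\Rel_\D(R)$. The elements
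$\lambda_i\gamma_{E_i}v_i$ satisfy the defining relations, so they determine an
$m\in M(R)$. The second set of equations gives $\gamma_{E_i}=m(g_i)$, and the
forced formulas then give $\gamma_E=m(g)$ throughout $\D$. So
$M\cong\Rel_\D$.

Finally, form the direct sum of the spaces in $\D$, with their flags placed end
to end, and take as operators the projections to the summands and the maps of
$\D$. A relation invariant under the projections is a direct sum of relations
on the summands, and is admissible if and only if these are. So this diagram
with one space defines the same functor, and Theorem~\ref{T.main} is
proved.\qed

\section{Related results and constructions in the literature.}\label{S.lit}

The model for theorems of this kind is Kan's determination of the comonoids in
the category of groups~\cite{Kan}. Closer to our case is Bergman's description
of the representable functors from monoids to monoids
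\cite[Chapter~10]{Invitation}. There one finds coordinates that multiply in the
given order, coordinates that multiply in the opposite order, and relations
$xy=1$ between the two kinds. Over rings, addition lets the two kinds interact,
as in~(\ref{d.triples}).

For associative algebras, the structure theorems I know of make one of two
assumptions. If the monoids are commutative, then Bergman and Hausknecht show
that $H$ is a tensor algebra and the operation is addition of coordinates, even
over a noncommutative base ring \cite[Theorem~13.15]{BH}. If $H$ is connected
graded, then it is free by Berstein~\cite{Berstein}; Fresse~\cite{Fresse}
extends this to connected graded and complete algebras over an operad. Neither
setting exhibits the signs of Definition~\ref{D.rel}, or relations such as
$xy=1$. Comonoids for the free product have also been studied, without being
classified, by Zhang~\cite{Zhang} and, following Voiculescu~\cite{dual}, in
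noncommutative probability.

Several of our formulas have been met before. Equation~(\ref{d.leib}) is the
infinitesimal relation of Loday and Ronco~\cite{LR}. Its connection with
abelian cogroups, which is the case $\alpha=\beta$ of Theorem~\ref{T.two}, is
explained for connected graded algebras by Livernet~\cite{Livernet}.
Equations~(\ref{d.match}) are dual to the axioms of a matching
dialgebra~\cite{ZBG}. Matrices satisfying equations like~(\ref{d.rep}) appear
as resolvents in Voiculescu's work on the free difference
quotient~\cite{quotient}, and~(\ref{d.morph}) has the shape of a resolvent
identity.

Formula~(\ref{d.star}) is, after a change of coordinates, Redheffer's star
product of scattering matrices~\cite{Redheffer}. It is also an instance of
Girard's execution formula~\cite{Girard}, in which nilpotence likewise makes
the sum finite. Its terms can be read as the paths of a particle which moves
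back and forth between $g$ and $h$. In that light, Lemma~\ref{L.enough} is a
linear relative of the theorem of Boja\'nczyk and Nguy\~{\^e}n~\cite{BN}, which
obtains two-way transducers from finiteness-preserving functors on semigroups.

\section{Signed algebras.}\label{S.signed}

Many diagrams give the same functor, so let us look for invariants.

By~(\ref{d.match}), the map $\delta=\alpha-\beta$ is coassociative, and
by~(\ref{d.leib}), $\delta(ab)=a\delta(b)+\delta(a)b$. So $\delta$ makes
$V=I/I^2$ a coalgebra, not necessarily counital. Its dual $A=V^*$ is the
tangent space of $M$ at the identity: writing $K[\tau]$ for the algebra with
$\tau^2=0$, we identify $\varphi\in A$ with the element of $M(K[\tau])$ that
acts on $I$ as $\tau\varphi$.

The dual $A$ of any coalgebra $V$ is a \emph{pro-finite-dimensional} algebra,
i.e., an inverse limit of finite-dimensional algebras, not necessarily unital.
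A \emph{module} over such an algebra will mean a finite-dimensional left module
with open annihilator. A one-dimensional module with zero action will be called
\emph{null}, and the word \emph{simple} will be reserved for the other modules
of length one.

\begin{definition}\label{D.signed}
A \emph{signed algebra} is a pro-finite-dimensional algebra $A$ given with two
sets $X^+,X^-$, possibly overlapping, whose union is the set of isomorphism
classes of its simple modules. A \emph{morphism} $A'\to A$ is a continuous
homomorphism such that, for each sign, the simple $A'$-composition factors of
the members of $X^\pm(A)$ lie in $X^\pm(A')$.
\end{definition}

In a representation $(E,P,g)$ of $M$ we have $\delta(g)=g\odot g$. So $E$ is a
module over the tangent space $A$, with $\varphi$ acting as $\varphi(g)$.
Reducing~(\ref{d.morph}) modulo $I^2$, we see that morphisms of representations
are $A$-linear. Let $X^+$ consist of the simple composition factors of
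representations with $P=1$, and $X^-$ of those of representations with $P=0$.
(These two sorts of representation are just the morphisms $1+g$ from $M$ to
matrix monoids, and $1-g$ to their opposites.)

By Lemma~\ref{L.enough}, the annihilator of any simple module contains that of
some representation, so the module is a composition factor of that
representation. By Lemma~\ref{L.flag}, it then lies in $X^+\cup X^-$. We thus
have a signed algebra, the \emph{tangent algebra} $T(M)$. It is functorial in
$M$, since representations pull back along morphisms.

To go the other way, let $A=V^*$ be any signed algebra. The coefficient spaces
in $V$ of distinct simple modules are independent. So some $c\in A$ acts as $1$
on any prescribed set of simple modules, and as $0$ on the rest. Iteration of
$c\mapsto3c^2-2c^3$ stabilizes in each finite-dimensional quotient, and leads
to an idempotent with the same property. Fix such an idempotent $e$ for the set
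$X^+$.

An element $\gamma$ of the completed tensor product
$A\,\widehat\otimes\,R=\Hom_K(V,R)$ acts on each module $E$ by an operator
$\gamma_E\in\End(E)\otimes R$. Put
\begin{equation}\label{d.MA}
M_A(R)\ =\ \{\gamma\in A\,\widehat\otimes\,R\mid 1+\gamma_S
\text{ is invertible for all }S\in X^+\cap X^-\},
\end{equation}
and multiply by~(\ref{d.star}), with $P=e$ and $Q=e-1$. The sum is finite in
each finite-dimensional quotient, since $eA(e-1)$ lies in the radical. For
$S\in X^+$, the map $\gamma\mapsto1+\gamma_S$ is multiplicative, so
(\ref{d.MA}) is closed under this operation.

Any composition series of a module becomes a signed flag, with $e$ adapted, by
the following rule.
\begin{equation}\label{d.signs}
\text{Factors in $X^+$ get $+$, other simple factors get $-$, and null factors
get $0$.}
\end{equation}
So the maps $\gamma\mapsto\Gamma_e(\gamma_E)$ turn $\star$ into composition.
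They separate points, so $M_A(R)$ is a monoid. The functor $M_A$ is represented
by an algebra $H_A$, obtained from the tensor algebra on $V$ by universally
inverting one matrix for each $S\in X^+\cap X^-$.

\begin{lemma}\label{L.TMA}
The tangent algebra of $M_A$ is the signed algebra $A$.
\end{lemma}

\begin{proof}
The invertibility conditions hold automatically for tangent vectors, so the
tangent space is $A$. On $V$, the maps $\alpha$ and $\beta$ are dual to $aeb$
and $a(e-1)b$, whose difference is $ab$. It remains to check the signs.

Let $\gamma$ be the generic element of $M_A(H_A)$. A module $S\in X^+$
underlies the representation $(S,1,\gamma_S)$. A module $S\in X^-$ underlies
$(S,0,\gamma_S)$ if $S\notin X^+$, and $(S,0,1-(1+\gamma_S)^{-1})$ if
$S\in X^+$.

Conversely, let $S$ be simple and not in $X^+$. The iteration used above gives
an idempotent $c\in(1-e)A(1-e)$ acting as $1$ on $S$ and as $0$ on the other
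simple modules. Then $r\mapsto c\otimes(1-r)$ is a morphism from
$(R,\cdot)^{\mathrm{op}}$ to $M_A(R)$. By the argument at~(\ref{d.anti}), its
composite with any representation having $P=1$ is constant. So $c$ acts as zero
on such a representation, and $S$ cannot be a composition factor. If
$S\notin X^-$, argue in the same way with $c\in eAe$ and
$r\mapsto c\otimes(r-1)$.
\end{proof}

\begin{lemma}\label{L.j}
Let $M$ be representable, and $\psi:A\to T(M)$ a morphism of signed algebras.
Regard the representations of $M$ as $A$-modules via $\psi$. Then there is a
morphism $j_\psi:M_A\to M$, with tangent map $\psi$, under which the image $m$
of $\gamma$ is characterized by
\begin{equation}\label{d.j}
\Gamma_P(m(g))\ =\ \Gamma_e(\gamma_E)\quad
\text{for all representations }(E,P,g).
\end{equation}
\end{lemma}

\begin{proof}
The relations $\Gamma_e(\gamma_E)$ depend multiplicatively on $\gamma$, and are
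respected by all $A$-linear maps. Since~(\ref{d.compare}) is an isomorphism, we
get $j_\psi$ once we know that they are admissible for the flags of $\D(M)$.

These flags consist of submodules, and the relation induced on a factor $F$ is
$\Gamma_e(\gamma_F)$. If $F$ has sign $0$, then $\gamma_F=0$. If it has sign
$+$, its composition factors are null or in $X^+$, and $1+(e-1)\gamma_F$ acts
as the identity on each of them. If it has sign $-$, they are null or in $X^-$,
and $1+e\gamma_F$ acts on each either as the identity or as one of the
invertible operators in~(\ref{d.MA}). In both cases the operator named is
invertible, which by~(\ref{d.Gamma}) is what admissibility requires.

For $\gamma=\tau\varphi$, the relation $\Gamma_e(\gamma_E)$ is the graph of
$1+\tau\varphi_E$, and would be the same with any other idempotent in place of
$e$. So the tangent map is $\psi$.
\end{proof}

\section{What if one-sided inverses are two-sided?}\label{S.finite}

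An algebra $R$ is \emph{stably finite} if $xy=1$ implies $yx=1$ for square
matrices over $R$. Commutative algebras, Noetherian algebras and free algebras
are examples, and the class is closed under subalgebras and direct products.
The monoid of pairs with $xy=1$ is not of the form $M_A$, but on stably finite
algebras it becomes the group of units, which is. The same thing happens for
every representable functor.

\begin{theorem}\label{T.finite}
Let $M$ be represented by $H=K\oplus I$, let $A=T(M)$, and let
$j=j_{\mathrm{id}}:M_A\to M$. Then

\textup{(i)} $j:M_A(R)\to M(R)$ is bijective for every stably finite $R$.

\textup{(ii)} $j$ identifies $H_A$ with $H/\bigcap_nI^n$, and this algebra is
stably finite.

\textup{(iii)} $T$ is an equivalence from the category of functors with stably
finite representing algebra to the category of signed algebras, with inverse
$A\mapsto M_A$.
\end{theorem}

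We shall call on two known results. The first is due to Ringel
\cite[\S1.2]{Ringel}. Suppose we have a class of nonzero objects in an abelian
category, such that every nonzero morphism between two of them is invertible.
Then the objects having finite filtrations with factors in that class form a
full subcategory closed under kernels, cokernels and extensions, and its simple
objects are the members of the class.

The second is the reconstruction theorem for coalgebras
\cite[Theorem~1.10.1]{EGNO}. Let $\omega$ be an exact faithful $K$-linear
functor from an essentially small $K$-linear abelian category to
finite-dimensional vector spaces. Then $\omega$ identifies that category with
the finite-dimensional comodules over a coalgebra whose dual is $\End(\omega)$.
In particular, subspaces invariant under $\End(\omega)$ come from subobjects,
and linear maps commuting with it come from morphisms.

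Fix a nonzero stably finite algebra $R$. Let $\C$ be the category of triples
$(E,\Gamma,\rho)$, where $E$ is a finite-dimensional vector space, $\Gamma$ a
right $R$-module, and $\rho:\Gamma\to E_R^2$ a module homomorphism. A morphism
is a $K$-linear map of the $E$'s and a compatible $R$-linear map of the
$\Gamma$'s. Since $E\mapsto E_R$ is exact, $\C$ is abelian, with kernels and
cokernels formed componentwise.

Let $\C^+$ consist of the objects in which the second component of $\rho$ is
bijective, and $\C^-$ of those in which the first is. These are the relations
$\{(x\eta,\eta)\}$ and $\{(\xi,y\xi)\}$ respectively. Each of the two
subcategories is closed under kernels, cokernels and extensions, and within it
every object has finite length. Call an object \emph{basic} if it is a simple
object of $\C^+$ or of $\C^-$. The next lemma is the one place where the proof
of~(i) uses our hypothesis on $R$.

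\begin{lemma}\label{L.schur}
Every nonzero morphism between basic objects is invertible.
\end{lemma}

\begin{proof}
Within $\C^+$ or $\C^-$ this is Schur's lemma. By symmetry, it remains to
consider a nonzero $f:F\to E$ carrying $\{(\xi,y\xi)\}$ into
$\{(x\eta,\eta)\}$. This means that $f=xfy$. Choose bases in which
$f=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. Then
\[
x_{11}y_{11}=1,\qquad x_{21}y_{11}=0,\qquad x_{11}y_{12}=0.
\]
As $R$ is stably finite, $x_{11}$ and $y_{11}$ are mutually inverse, so
$x_{21}=0$ and $y_{12}=0$. Thus the image of $f$ is invariant under $x$, and
its kernel under $y$. By simplicity, $f$ is bijective. So $x=x_{11}$ and
$y=y_{11}$, and $f$ identifies the two relations.
\end{proof}

By Ringel's theorem, the objects of $\C$ having finite filtrations with basic
factors form an abelian category $\W$. In each of its objects $\rho$ is
injective, and the functor $\omega(E,\Gamma,\rho)=E$ on $\W$ is exact and
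faithful. By the Jordan--H\"older theorem, $\C^+$ and $\C^-$ are closed under
subquotients in $\W$.

\begin{proof}[Proof of Theorem~\ref{T.finite}]
The map $j$ is injective for every algebra, since by~(\ref{d.j}), $j(\gamma)$
determines $\gamma_E$ for all representations $E$, and their coefficients span
$V=I/I^2$.

Now let $R$ be as above, and $m\in M(R)$. For each representation $E$, the
relation $\Gamma_P(m(g))$ is admissible, so it gives an object $W_E$ of $\W$.
Morphisms of representations give morphisms of these objects. If $E$ is
trivial, $W_E$ is a sum of copies of the diagonal relation $W_K$ on $K$.

Any $b\in\End(\omega)$ acts on $W_K$ by a scalar $c$. The operators
$\tau(b-c)_E$ over $K[\tau]$ satisfy the hypotheses of
Proposition~\ref{P.recover}, since the right side of~(\ref{d.morph}) vanishes
for them. The resulting homomorphism sends $I$ into $K\tau$, so it is an
element $\varphi\in A$. Thus $b$ acts on every representation as $c+\varphi$.
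By the reconstruction theorem, every $A$-submodule of a representation $E$
therefore underlies a subobject of $W_E$. So every $A$-subquotient $F$ acquires
an object $W_F$ of $\W$, and $A$-linear maps between such subquotients are
morphisms in $\W$.

If $S\in X^+$, then $S$ is a subquotient of a representation with $P=1$, so
$W_S\in\C^+$. Similarly $W_S\in\C^-$ if $S\in X^-$, and $W_S$ is the diagonal
if $S$ is null. Also, for a submodule $F\subseteq E$, the relation in $W_F$ is
$\Gamma_P(m(g))\cap F_R^2$, because $\rho$ is injective in the quotient. It
follows that $\Gamma_P(m(g))$ is admissible for \emph{every} composition series
of $E$, signed as in~(\ref{d.signs}). Hence
\[
\Gamma_P(m(g))\ =\ \Gamma_e(h_E)
\]
for a unique $h_E\in\End(E)\otimes R$, which preserves every submodule and acts
as zero on every null subquotient. In particular,
\[
h_Ev\ \in\ (Av)\otimes R\qquad(v\in E).
\]
By uniqueness, $h_{E\oplus E'}=h_E\oplus h_{E'}$.

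If $\lambda gv\in I^2$, then $\lambda(Av)=0$, and so $\lambda h_Ev=0$. Thus
$\lambda gv\mapsto\lambda h_Ev$ gives a well defined linear map
$\gamma:V\to R$, and $\gamma_E=h_E$ for all $E$. For $S\in X^+\cap X^-$, the
object $W_S$ is the graph of $1+\gamma_S$ and lies in $\C^-$, so $1+\gamma_S$
is invertible. Hence $\gamma\in M_A(R)$, and $j(\gamma)=m$. This proves~(i).

Let $\theta:H\to H_A$ be the homomorphism corresponding to $j$. By
Proposition~\ref{P.sep} below, the powers of the augmentation ideal of $H_A$
have zero intersection, and every algebra with this property is stably finite.
So $\theta(H)$ is stably finite, and by~(i), the map $H\to\theta(H)$ factors
through a map $H_A\to\theta(H)$. Since $j$ is injective, the composite
$H_A\to\theta(H)\subseteq H_A$ is the identity. So $\theta$ is surjective. Its
kernel contains $\bigcap I^n$. It is no larger, since by~(i) the map from $H$
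to the stably finite algebra $H/\bigcap I^n$ factors through $\theta$. This
proves~(ii).

If $H$ is itself stably finite, then its identity map factors through $\theta$,
so $j$ is an isomorphism. For any morphism $\phi:M\to M'$, pulling back
representations in~(\ref{d.j}) shows that $\phi j=j_{T(\phi)}$. So on functors
with stably finite representing algebra, $T$ is faithful. It is full by
Lemma~\ref{L.j}, and essentially surjective by Lemma~\ref{L.TMA}.
\end{proof}

\section{Polynomial monoid laws.}\label{S.poly}

An \emph{$n$-dimensional monoid law} is an $n$-tuple of polynomials in $2n$
noncommuting variables which makes $R^n$ a monoid, naturally in the algebra
$R$. Two laws are \emph{equivalent} if they differ by an invertible polynomial
change of coordinates, i.e., if they define isomorphic functors.

The representing algebra is now free, so by Theorem~\ref{T.finite} the functor
is $M_A$ for a signed algebra $A$ of dimension $n$. If there were a module
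$S\in X^+\cap X^-$, then on commutative algebras, $\det(1+\gamma_S)$ would be a
nonconstant unit of a polynomial ring. So $X^+$ and $X^-$ are disjoint.
Conversely, when they are disjoint, $H_A$ is free. A division of the simple
modules into two sets is the same thing as a central idempotent of $A/\rad A$.
Hence we have

\begin{corollary}\label{C.poly}
The equivalence classes of $n$-dimensional monoid laws over $K$ correspond
bijectively to the isomorphism classes of pairs $(A,\bar e)$, where $A$ is an
$n$-dimensional associative algebra, not necessarily unital, and $\bar e$ is a
central idempotent of $A/\rad A$. If $e\in A$ is an idempotent lifting
$\bar e$, the law on $A\otimes R$ is the finite sum
\[
g+h+geh+h(e-1)g+geh(e-1)g+h(e-1)geh+\cdots.
\]\qed
\end{corollary}

For $n=1$ we get exactly three laws, $x+y$, $xy$ and $yx$.

These laws also show that one cannot bound the number of changes of sign in the
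flags of Theorem~\ref{T.main}. Let $A$ be the algebra of upper triangular
$r\times r$ matrices, with matrix units $e_{ij}$, and put its simple modules
alternately in $X^+$ and $X^-$. In any diagram defining $M_A$, some space $E$
must contain a vector $v=e_{rr}v$ with $e_{1r}v\neq0$. Then $Av$ is uniserial,
with $r$ composition factors of alternating signs. No factor of the flag of $E$
contains simple modules of both signs, so that flag changes sign at least $r-1$
times.

\section{Concluding remarks.}\label{S.concl}

Theorem~\ref{T.finite} shows that few affine algebraic monoids extend
representably to noncommutative algebras. If $H$ is finitely generated, then
$T(M)$ is finite-dimensional, and on commutative algebras~(\ref{d.MA}) is a
principal open subset of an affine space. So a singular or reducible algebraic
monoid has no extension with finitely generated representing algebra.

Away from stably finite algebras, Theorem~\ref{T.main} lists all the functors,
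but with repetitions. There is also a finiteness question. For finitely
generated $H$, Theorem~\ref{T.finite} shows that $H/\bigcap I^n$ is finitely
presented, but I do not know the answer to

\begin{question}
If the algebra representing a monoid-valued functor is finitely generated, must
it be finitely presented?
\end{question}

Theorem~\ref{T.two} holds over every commutative ring, whereas bases and
composition series entered in Lemmas~\ref{L.enough} and~\ref{L.flag}.

\begin{question}
Is there a description like that of Theorem~\ref{T.main} for representable
functors from rings, i.e., $\mathbb{Z}$-algebras, to monoids?
\end{question}

\section{Appendix: The algebras $H_A$ are separated.}\label{S.sep}

Call an augmented algebra $K\oplus J$ \emph{separated} if $\bigcap_nJ^n=0$.
Such an algebra is stably finite. For it embeds in the product of its quotients
by the $J^n$, and over these, a square matrix is invertible as soon as its
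image over $K$ is.

We shall use the normal form for a coproduct of algebras over a
field~\cite{Cohn}. If one chooses a complement to $K$ in each factor, then the
coproduct is the direct sum of $K$ and the tensor products of these complements
in which adjacent terms come from different factors.

\begin{lemma}\label{L.sep}
A coproduct of separated augmented algebras $K\oplus J_i$ is separated.
\end{lemma}

\begin{proof}
A finite-dimensional subspace of $J_i$ meets $J_i^k$ trivially for large $k$.
So by the normal form, each nonzero element survives in the coproduct of the
algebras $K\oplus J_i/J_i^k$, for some $k$. There, the $n$th power of the
augmentation ideal lies in the sum of the tensor products of length at least
$n/k$. So these powers have zero intersection.
\end{proof}

\begin{proposition}\label{P.sep}
For every signed algebra $A$, the algebra $H_A$ is separated.
\end{proposition}

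\begin{proof}
For $S\in X^+\cap X^-$, let $A_S$ be the image of $A$ in $\End(S)$. Then
$A_S\otimes R$ is the centralizer of $\End_A(S)$ in $\End(S)\otimes R$, so the
condition in~(\ref{d.MA}) is invertibility in $A_S\otimes R$. The subspaces
$A_S^*$ of $V$ are independent. Hence $H_A$ is the coproduct of a free algebra
and of the algebras representing the functors $(A_S\otimes R)^\times$.

It suffices to prove separatedness after extending scalars to an algebraic
closure $\bar K$. Invertibility can be tested modulo the radical of
$A_S\otimes\bar K$. So our algebra then becomes a coproduct of a free algebra
and of algebras $L_n$ representing the functors $\mathrm{GL}_n$. By
Lemma~\ref{L.sep}, we need only consider $L_n=\bar K\oplus J$.

Comparison of universal properties gives
\[
\Mat_n(L_n)\ \cong\ \Mat_n(\bar K)\sqcup\bar K[t,t^{-1}],
\]
where $t$ corresponds to the generic invertible matrix, and $\Mat_n(J)$ to the
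ideal generated by $s=t-1$. By the normal form, each nonzero element survives
in some $\Mat_n(\bar K)\sqcup\bar K[s]/(s^k)$. That algebra is graded by degree
in $s$, so the powers of its ideal generated by $s$ have zero intersection.
Hence the same is true of the powers of $J$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{inner} G.\,M. Bergman, \emph{An inner automorphism is only an inner
automorphism, but an inner endomorphism can be something strange}, Publ. Mat.
\textbf{56} (2012), 91--126.

\bibitem{Invitation} G.\,M. Bergman, \emph{An Invitation to General Algebra and
Universal Constructions}, Universitext, Springer, 2015.

\bibitem{BH} G.\,M. Bergman and A.\,O. Hausknecht, \emph{Cogroups and Co-rings
in Categories of Associative Rings}, Math. Surveys and Monographs \textbf{45},
Amer. Math. Soc., 1996.

\bibitem{Berstein} I. Berstein, \emph{On co-groups in the category of graded
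algebras}, Trans. Amer. Math. Soc. \textbf{115} (1965), 257--269.

\bibitem{BN} M. Boja\'nczyk and L.\,T.\,D. Nguy\~{\^e}n, \emph{Algebraic
recognition of regular functions}, Proceedings of ICALP 2023, LIPIcs
\textbf{261}.

\bibitem{Cohn} P.\,M. Cohn, \emph{On the free product of associative rings},
Math. Z. \textbf{71} (1959), 380--398.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor
Categories}, Math. Surveys and Monographs \textbf{205}, Amer. Math. Soc., 2015.

\bibitem{Fresse} B. Fresse, \emph{Cogroups in algebras over an operad are free
algebras}, Comment. Math. Helv. \textbf{73} (1998), 637--676.

\bibitem{Girard} J.-Y. Girard, \emph{Geometry of interaction I: Interpretation
of System F}, Logic Colloquium '88, North-Holland, 1989, 221--260.

\bibitem{Kan} D.\,M. Kan, \emph{On monoids and their dual}, Bol. Soc. Mat.
Mexicana (2) \textbf{3} (1958), 52--61.

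\bibitem{Livernet} M. Livernet, \emph{A rigidity theorem for pre-Lie algebras},
J. Pure Appl. Algebra \textbf{207} (2006), 1--18.

\bibitem{LR} J.-L. Loday and M. Ronco, \emph{On the structure of cofree Hopf
algebras}, J. Reine Angew. Math. \textbf{592} (2006), 123--155.

\bibitem{Redheffer} R. Redheffer, \emph{On the relation of transmission-line
theory to scattering and transfer}, J. Math. and Phys. \textbf{41} (1962),
1--41.

\bibitem{Ringel} C.\,M. Ringel, \emph{Representations of $K$-species and
bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem{dual} D. Voiculescu, \emph{Dual algebraic structures on operator
algebras related to free products}, J. Operator Theory \textbf{17} (1987),
85--98.

\bibitem{quotient} D. Voiculescu, \emph{The coalgebra of the free difference
quotient and free probability}, Internat. Math. Res. Notices (2000), no.~2,
79--106.

\bibitem{Zhang} J.\,J. Zhang, \emph{$H$-algebras}, Adv. Math. \textbf{89}
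(1991), 144--191.

\bibitem{ZBG} Y. Zhang, C. Bai and L. Guo, \emph{The category and operad of
matching dialgebras}, Appl. Categ. Structures \textbf{21} (2013), 851--865.

\end{thebibliography}

\end{document}
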